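\documentclass[11pt,reqno]{amsart}
\usepackage[hmargin=3.2cm,vmargin=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{Remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\inte}{int}

\title[Universality on nearly round energy levels]{Universality of Hamiltonian dynamics\\ on nearly round energy levels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which flows appear as invariant submanifolds of energy levels that are $C^\infty$-close to an ellipsoid. A non-vanishing vector field on a closed $n$-manifold appears in arbitrarily small perturbations of any given ellipsoid of $\R^{2m}$, with $m\geq 15n+5$, if and only if it is geodesible. In particular, every Reeb flow on a closed manifold is a subsystem of the flow on a strictly convex, nearly round hypersurface. This follows from a quantitative embedding theorem near periodic Reeb flows, whose estimate is optimal up to a logarithm. We deduce that the geodesic flow of every closed Riemannian manifold is contained in the geodesic flow of a nearly round sphere, in a steady Euler flow close to the Hopf field, and in a potential well close to the harmonic oscillator.
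\end{abstract}

\maketitle

\section{Introduction}

The problem of describing the dynamics that can be created by a small perturbation of a periodic or quasi-periodic motion goes back to Ruelle and Takens \cite{RT}, and to Newhouse, Ruelle and Takens \cite{NRT}. A great deal is known about return maps. They can be essentially arbitrary near the identity, by work of Turaev \cite{Tu} and of Berger, Gourmelon and Helfter \cite{BGH}, and near an elliptic point of an area-preserving map \cite{GT}. For geodesic flows of nearly round spheres, see \cite{KW} and the recent preprint \cite{Rich}. The flow obtained by prescribing a return map is a suspension. This leaves out many flows of geometric origin: by Stokes' theorem, a Reeb flow on a closed manifold of dimension at least three never has a closed cross section.

The $h$-principle gives a different approach, which needs no cross section but produces perturbations that are not small. Recall that a non-vanishing vector field $X$ is \emph{geodesible} if there is a one-form $\alpha$ with
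$$\alpha(X)>0,\qquad \iota_Xd\alpha=0 .$$
Equivalently, its orbits are geodesics of some metric \cite{Gl,Su}. If we can take $\alpha(X)=1$, we call $X$ \emph{unit geodesible}. Reeb flows, geodesic flows and suspensions are of this kind. Cardona, Miranda, Peralta-Salas and Presas \cite{CMPP} proved that a unit geodesible flow on a closed $n$-manifold extends to some Reeb flow on any contact manifold of dimension at least $3n+2$. Tao \cite{Tao} characterized the flows that extend to some potential well. Cardona and Presas \cite[Theorem 1.3]{CP} showed that every non-vanishing flow lies in an energy level that is a $C^0$-perturbation of the round sphere, in an ambient space of dimension $3n+3$ or $3n+4$.

A $C^0$-small perturbation of a hypersurface can change its characteristic flow completely. A $C^\infty$-small perturbation of the sphere is a much more rigid object. It is strictly convex, a condition with strong dynamical consequences \cite{HWZ,CE}, and its flow is close to the Hopf flow, so that averaging and normal forms apply \cite{AB}. Our main result is that, in high codimension, the only restriction that remains on invariant submanifolds is geodesibility. Throughout the article, $N$ is a closed manifold of dimension $n\geq 2$ and all objects are smooth.

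\begin{theorem}\label{thm:main}
Let $X$ be a non-vanishing vector field on $N$, and let $E\subset(\R^{2m},\omega_{std})$ be any ellipsoid, where $m\geq 15n+5$. The following are equivalent.
\begin{enumerate}
\item[(a)] The field $X$ is geodesible.
\item[(b)] Every $C^\infty$-neighborhood of $E$ contains a hypersurface $\Sigma$ for which there are a function $H$, having $\Sigma$ as a regular level set, and an embedding $e\colon N\to\Sigma$ with $X_H|_{e(N)}=e_*X$.
\item[(c)] Such $H$ and $e$ exist for some hypersurface of contact type in some symplectic manifold.
\end{enumerate}
Moreover, in (b) a single $\Sigma$ can be chosen for any countable family of geodesible fields on closed $n$-manifolds.
\end{theorem}

Hypersurfaces that are $C^1$-close to the sphere are of contact type. Together with \cite{CP}, the theorem therefore settles the question in every integer regularity. The $C^0$-small perturbations of a high-dimensional sphere contain all non-vanishing flows, and for $1\leq r\leq\infty$ the $C^r$-small ones contain exactly the geodesible flows. The latter include all contact Anosov flows and all Reeb flows of overtwisted contact manifolds.

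Theorem \ref{thm:main} is a consequence of a statement about general periodic Reeb flows.

\begin{theorem}\label{thm:reeb}
Let $(P,\beta)$ be a connected manifold with a contact form, not necessarily closed, with $\dim P\geq 30n+9$. Assume that its Reeb flow is a free circle action whose orbits have finite order in $\pi_1(P)$. Let $X$ and $\alpha$ be a vector field and a one-form on $N$ with $\alpha(X)=1$ and $\iota_Xd\alpha=0$, and fix an integer $r\geq 2$. Then for all large real $K$ there are a circle-invariant function $f_K$ on $P$ and an embedding $e_K\colon N\to P$ such that
\begin{itemize}
\item $e_K^*\beta=K\alpha$ and $f_K\circ e_K=0$,
\item the Reeb field $R_K$ of $\beta/(1+f_K)$ satisfies $(e_K)_*X=KR_K$ along $e_K(N)$,
\item the $f_K$ are supported in a fixed compact set, and
$$\|f_K\|_{C^r}\leq C\,\frac{\log K}{K}$$
with $C$ independent of $K$.
\end{itemize}
\end{theorem}

The dimension does not depend on $r$. The estimate is optimal up to the logarithm, and the hypothesis on the fundamental group cannot be dropped (Remarks \ref{rm:rate} and \ref{rm:hyp}). The linear growth of the dimension is of course necessary, but we do not claim that the constants are sharp.

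We say that $(N,X)$ \emph{embeds} in a vector field $Y$ if there are an embedding $e$ and a constant $K>0$ with $e_*X=KY$ along $e(N)$. Theorem \ref{thm:reeb} has the following consequences in Riemannian geometry, hydrodynamics and mechanics.

\begin{corollary}\label{cor:app}
Fix a countable family of unit geodesible flows on closed $n$-manifolds, and let $m\geq 15n+5$.
\begin{enumerate}
\item There are a metric $g$ and a unit vector field $R$ on $S^{2m-1}$, arbitrarily $C^\infty$-close to the round metric and to the Hopf field, such that $\nabla_RR=0$, $\operatorname{div}R=0$, and every flow of the family embeds in $R$. Hence they all embed in a steady Euler flow of $g$ and in the geodesic flow of $g$.
\item There is an arbitrarily $C^\infty$-small, compactly supported function $\mathcal W$ on $\R^{2m^2+3m}$ such that every flow of the family embeds in the phase flow of
$$\ddot q=-q-\nabla\mathcal W(q).$$
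\end{enumerate}
\end{corollary}

For example, a single nearly round metric on $S^{159}$ contains the geodesic flows of all closed hyperbolic three-manifolds. Finally, the obstruction in Theorem \ref{thm:main} disappears when the unperturbed quadratic Hamiltonian is indefinite.

\begin{theorem}\label{thm:indef}
Let $H_0=|z_1|^2+|z_2|^2-|z_3|^2-|z_4|^2$, as a function on $\C^m$ with $m\geq 3n+17$. For every non-vanishing vector field $X$ on $N$, there is an arbitrarily $C^\infty$-small, compactly supported function $f$ such that $(N,X)$ embeds in $X_{H_0+f}$, inside the level $\{H_0+f=0\}$.
\end{theorem}

Let us describe the method. We write $\alpha=\sum a_j^2d\theta_j$ and start from the oscillating map $(a_je^{iK\theta_j})_j$, as in Nash's twist \cite{N1} and Gromov's constructions of maps inducing a given form \cite{G}. This map is almost tangent to a periodic flow. However, its sheets come very close to each other, so the obvious Hamiltonian correction has large derivatives. We concentrate the error in disjoint flow boxes, and show that in each box it can be corrected by a Hamiltonian of $C^r$-norm $O(\log K)$, to be compared with the speed $K$ of the periodic flow.

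Two known ideas enter this step. One is to obtain a complicated map by conjugating a tiny one with a dilation. It underlies the constructions of distorted diffeomorphisms \cite{CF,Av}, and is used in \cite{BGH}. The other is to store data in auxiliary variables and erase them afterwards, as in reversible computation \cite{Be}. In the Hamiltonian setting these two ideas are not enough, because an auxiliary variable acquires momentum whenever it is used. The main point of the proof is to remove that momentum. We decompose it into differentials of functions that are locally constant along the submanifold, and dispose of each of them with the help of an auxiliary Anosov flow.

Section \ref{s:prel} fixes conventions and collects the tools that we need. In Section \ref{s:short} we construct the Hamiltonian isotopies of logarithmic size. They are assembled in Section \ref{s:model}, where Theorem \ref{thm:indef} is proved. Theorems \ref{thm:reeb} and \ref{thm:main} are proved in Section \ref{s:reeb}, and Corollary \ref{cor:app} in Section \ref{s:app}. The Appendix contains the construction of the functions $a_j$ and $\theta_j$.

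\section{Preliminaries}\label{s:prel}

\subsection{Conventions}\label{ss:conv}
Hamiltonian fields are defined by $\iota_{X_H}\omega=-dH$. On $\C^l$ we use $\lambda_0=\sum(x_jdy_j-y_jdx_j)$ and $\omega=d\lambda_0$, so that $|z_j|^2$ generates $z_j\mapsto e^{it}z_j$. This is twice the usual symplectic form, which does not affect our statements. Products and exponentials of vectors in $\C^l$ are taken componentwise.

On a cotangent bundle we use the primitive $p\,dq$, and call $q$ the position and $p$ the momentum. We will use three elementary facts.
\begin{itemize}
\item The time-one map of a function $F$ of the position fixes the position and subtracts $dF$ from the momentum.
\item If $V$ is a vector field on the base, $p(V)$ generates the cotangent lift of its flow.
\item If $F$ and $G$ are functions on the two factors of a symplectic product, the flow of $FG$ preserves both functions and is generated by $GX_F+FX_G$.
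\end{itemize}

Let $Q$ be a symplectic submanifold of $B$, and let $h$ be a function supported in a fixed compact subset of $Q$. Choose a tubular neighborhood whose fibers are symplectically orthogonal to $Q$. Pull $h$ back to it and multiply by a fixed cut-off function equal to one near $Q$. We call the result $\bar h$ the \emph{normal extension} of $h$. It satisfies $X_{\bar h}=X_h$ along $Q$, and $\|\bar h\|_{C^r}\leq C\|h\|_{C^r}$.

\subsection{Periodic Reeb flows and isosymplectic embeddings}
Suppose that the Reeb field $R$ of $(P,\beta)$ generates a free circle action, with quotient $\pi\colon P\to B$. Then $d\beta=\pi^*\omega_B$ for a symplectic form $\omega_B$. We identify functions on $B$ with invariant functions on $P$.

\begin{lemma}\label{lem:lift}
Let $X$ be a vector field on $N$, let $f>-1$ be a function on $B$, and let $e\colon N\to P$ be a map with
$$\beta(de(X))=K,\qquad f\circ e=0,\qquad d(\pi\circ e)(X)=KX_f .$$
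Then $de(X)$ is $K$ times the Reeb field of $\beta/(1+f)$.
\end{lemma}
\begin{proof}
Let $\tilde X_f$ be the lift of $X_f$ to $\ker\beta$, and put $Y=(1+f)R+\tilde X_f$. Then $\mathcal L_Y\beta=df-df=0$, $Yf=0$ and $\beta(Y)=1+f$. Hence $Y$ is the Reeb field of $\beta/(1+f)$. The vectors $de(X)$ and $KY$ have the same projection to $B$ and the same value under $\beta$.
\end{proof}

We will apply Gromov's $h$-principle once, to a model that does not depend on $K$.

\begin{theorem}[{\cite{G}, \cite[Theorem 12.1.1]{EM}}]\label{thm:gromov}
Let $(Q,\omega_Q)$ and $(B,\omega_B)$ be symplectic manifolds with $\dim B\geq\dim Q+4$. Let $j_0\colon Q\to B$ be an embedding such that $j_0^*[\omega_B]=[\omega_Q]$, and such that $dj_0$ is homotopic through bundle monomorphisms over $j_0$ to a symplectic one. Then $j_0$ is isotopic to an embedding $j$ with $j^*\omega_B=\omega_Q$.
\end{theorem}

\subsection{Amplitudes and phases}
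Let $X$ be a non-vanishing vector field on $N$. We treat two cases at the same time.
\begin{itemize}
\item[(I)] $\alpha$ is a one-form with $\alpha(X)=1$ and $\iota_Xd\alpha=0$. We set $l=4n$ and $\epsilon=(1,1,0,\dots,0)\in\Z^l$.
\item[(II)] $X$ is arbitrary and $\alpha=0$. We set $l=4$ and $\epsilon=(1,1,-1,-1)$.
\end{itemize}
In both cases $\mathcal L_X\alpha=0$, and we put $H_0=\sum_j\epsilon_j|z_j|^2$ on $\C^l$. Let $d=n-1$. A \emph{flow box} is an embedded copy of $D\times[t_0,t_1]$ in $N$ on which $X=\partial_t$, where $D\subset\R^d$ is a closed disk. The following lemma is proved in the Appendix.

\begin{lemma}\label{lem:phases}
There are finitely many pairwise disjoint flow boxes $D\times[0,\delta]$, a map $a=(a_1,\dots,a_l)\colon N\to\R^l$, and real functions $\theta_1,\dots,\theta_l$, with $\theta_j$ defined on an open set containing $\supp a_j$ and all the boxes, such that
\begin{enumerate}
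\item $\alpha=\sum_ja_j^2\,d\theta_j$ and $X\theta_j=\epsilon_j$,
\item $Xa=0$ outside a compact subset of the interiors of the boxes,
\item $a_1^2+a_2^2=1$, and in case (II) also $(a_3,a_4)=(a_1,a_2)$.
\end{enumerate}
\end{lemma}

\section{Short Hamiltonian isotopies}\label{s:short}

In this section we work with a single flow box. We fix an integer $r\geq2$. Our objects depend on a real parameter $K\geq 2$, which we usually omit from the notation. The word \emph{fixed} means independent of $K$, and $C$ denotes fixed constants.

\subsection{The auxiliary variables}
Let $A=\Gamma\backslash PSL_2(\R)$, where $\Gamma$ is the $(2,3,7)$ triangle group. This is a closed three-manifold with the integral homology of $S^3$ \cite{Mi}. It has a global frame $U,V,S$, where $V$ generates the geodesic flow and $U,S$ generate the horocycle flows. Writing $\phi_U^s,\phi_V^s$ for the flows of $U$ and $V$, we have
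$$(\phi^s_V)_*U=e^sU,\qquad(\phi^s_V)_*S=e^{-s}S .$$
Let $\mu$ be the one-form with $\mu(U)=1$ and $\mu(V)=\mu(S)=0$. The cotangent lift of $\phi_V^s$ takes $\mu$ to $e^{-s}\mu$. Fix a point $b_0\in A$.

Our phase space is
$$W=\C^l\times T^*\R^d\times T^*\C^l\times T^*\R^d\times T^*A .$$
We denote the variable of the first factor by $z$, and the positions in the other four by $x$, $w$, $y$ and $b$. A \emph{state} is a family of maps $\sigma\colon D\to W$, with images in a fixed compact set, such that $x\circ\sigma$ is the identity of $D$.

\begin{defi}\label{def:short}
Two states $\sigma,\sigma'$ are joined by a \emph{short isotopy}, written $\sigma\sim\sigma'$, if for each $K$ there is a Hamiltonian $k\colon[0,1]\times W\to\R$, with flow $\varphi_t$, such that
\begin{enumerate}
\item each $k_t$ is invariant under the flow of $H_0$, and is supported in a fixed compact subset of $\{x\in\inte D\}$,
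\item $\varphi_1\circ\sigma=\sigma'$, and $x\circ\varphi_t\circ\sigma$ is the identity for all $t$,
\item $\|k\|_{C^r([0,1]\times W)}\leq C\log K$ and $|k_t\circ\varphi_t\circ\sigma|\leq C$.
\end{enumerate}
\end{defi}

After a fixed reparametrization of time, $k_t$ vanishes for $t$ near $0$ and $1$. Short isotopies can be reversed, and a fixed number of them can be concatenated, so $\sim$ is an equivalence relation. In the constructions below the relevant trajectories stay in a fixed compact set. We will therefore only take care of the support in the variable $x$. It is understood that every Hamiltonian is multiplied by a fixed invariant cut-off function, equal to one near those trajectories.

A family of maps $u$ from $D$ to a vector space is called \emph{polynomial} if
$$\|u\|_{C^0}\leq C\qquad\text{and}\qquad\|u\|_{C^r}\leq K^C .$$
The first lemma says that such data can be stored in an auxiliary variable, and erased.

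\begin{lemma}\label{lem:write}
Let $\Lambda$ be one of the following vector spaces: the zero section of the third factor of $W$, the zero section of the fourth factor, or the fiber $T^*_{b_0}A$ of the fifth. Let $u\colon D\to\Lambda$ be polynomial and supported in a fixed compact subset of $\inte D$. Let $\sigma$ be a state whose component in that factor is the origin of $\Lambda$, and let $\sigma'$ be obtained by replacing this component with $u$. Then $\sigma\sim\sigma'$.
\end{lemma}
\begin{proof}
Near $\Lambda$ there are Darboux coordinates $(q,p)$ on the factor such that $\Lambda=\{p=0\}$ and $q$ is linear on $\Lambda$. For $T^*_{b_0}A$, take a chart of $A$ centered at $b_0$, let $q$ be the momentum, and let $p$ be minus the position. Choose $T=C\log K$ with $e^{-T}\|u\|_{C^r}\leq1$. Let $\kappa$ be a fixed function, compactly supported in $\inte D$ and equal to one on the supports of the maps $u$. Apply the time-one maps of
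$$e^{-T}\langle u(x),p\rangle\qquad\text{and then of}\qquad T\kappa(x)\langle q,p\rangle .$$
Both flows preserve $\{p=0\}$, where the Hamiltonians and their $x$-derivatives vanish. Hence only $q$ moves. It goes from $0$ to $e^{-T}u(x)$, and then along a ray to $u(x)$. The $C^r$-norms are $O(1)$ and $O(\log K)$.
\end{proof}

\subsection{Changing the momentum}
The next lemma is the only place where the dynamics on $A$ is used. We regard the three middle factors of $W$ as the cotangent bundle of the space of positions $(x,w,y)$.

\begin{lemma}\label{lem:kick}
Let $\sigma$ be a state whose $T^*A$-component is the zero covector at $b_0$, and whose position $v=(x,w,y)\circ\sigma$ is polynomial. Let $F$ be a family of functions of $(x,w,y)$ that is uniformly bounded in $C^r$ on compact sets. Let $c\colon D\to\R$ be polynomial and supported in a fixed compact subset of $\inte D$. Assume that
\begin{equation}\label{eq:locconst}
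F\circ v\ \text{ is locally constant on }\ \{c\neq0\}.
\end{equation}
Let $\sigma'$ be obtained from $\sigma$ by adding $c(x)\,dF_{v(x)}$ to the momentum conjugate to $(x,w,y)$. Then $\sigma\sim\sigma'$.
\end{lemma}
\begin{proof}
Let $\kappa$ be a fixed function, compactly supported in $\inte D$ and equal to one near the supports of the functions $c$. Replacing $F$ by $\kappa(x)F$ changes neither \eqref{eq:locconst} nor $\sigma'$, so we make this replacement. Put $s=F\circ v$, which is polynomial. Choose $T=C\log K$ with $e^{-T}\|c\|_{C^r}\leq1$. Fix a function $\Xi$ on $A\times A$ that vanishes on the diagonal, and whose differential in the second variable equals $\mu$ along the diagonal.

We apply five time-one maps. None of the Hamiltonians involves $z$ or the momenta conjugate to $(x,w,y)$, so $z$ and $v(x)$ never change.

\smallskip
\textbf{Step 1: the Hamiltonian $F\cdot p(U)$.} Since the momentum in $T^*A$ is zero, the only effect is to move $b_0$ to $b_1(x)=\phi_U^{s(x)}(b_0)$.

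\smallskip
\textbf{Step 2: the Hamiltonian $T\kappa(x)\,p(V)$.} For the same reason, the only effect is to move $b_1(x)$ to $b_2(x)=\phi_V^{T\kappa(x)}(b_1(x))$. The derivatives of $b_2$ may be very large, but by \eqref{eq:locconst} the map $b_2$ is locally constant on $\{c\neq0\}$.

\smallskip
\textbf{Step 3: the Hamiltonian $-e^{-T}c(x)\,\Xi(b_2(x),b)$.} Over the open set $\{c\neq0\}$ all derivatives of $b_2$ vanish. The derivatives of order at most $r$ of this Hamiltonian are thus bounded there by $Ce^{-T}\|c\|_{C^r}\leq C$. The bound extends by continuity to the closure of that set, and outside the closure the Hamiltonian is zero.

This Hamiltonian depends only on positions. At $(x,b_2(x))$ it vanishes, and its differential is $-e^{-T}c(x)\mu$. There is no $dx$-component, because $\Xi=0$ on the diagonal and $c\,db_2=0$. Hence the only effect is that the momentum in $T^*A$ becomes $e^{-T}c(x)\mu$.

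\smallskip
\textbf{Step 4: the Hamiltonian $-T\kappa(x)\,p(V)$.} As $\mu(V)=0$, the function $p(V)$ vanishes along the trajectories, and only the $T^*A$-component moves. The position returns to $b_1(x)$. Since $\kappa=1$ where $c\ne 0$, the momentum grows monotonically to $c(x)\mu$.

\smallskip
\textbf{Step 5: the Hamiltonian $-F\cdot p(U)$.} The conserved quantities are now $F=s(x)$ and $p(U)=c(x)$. The momentum conjugate to $(x,w,y)$ therefore increases by $c(x)\,dF_{v(x)}$. The position in $A$ returns to $b_0$, with momentum
$$u(x)=c(x)\,\big((\phi_U^{s(x)})^*\mu\big)_{b_0}.$$

\smallskip
The map $u$ is polynomial and supported in $\supp c$, so it can be erased by Lemma \ref{lem:write}. This leaves the state $\sigma'$. The Hamiltonians of Steps 2 and 4 have $C^r$-norm $O(\log K)$, and the others have norm $O(1)$. Since $c$ and $s$ are bounded, all trajectories stay in a fixed compact set. Along them the Hamiltonians vanish, except in Step 5, where the value is the bounded function $-cs$.
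\end{proof}

\subsection{Changing the amplitudes}
Let $D\times[0,\delta]$ be one of the boxes of Lemma \ref{lem:phases}. On it we have $\theta_j(x,t)=g_j(x)+\epsilon_jt$, for functions $g_j$ that we extend to $\R^d$ with compact support. Let $o$ be the zero covector at $(w,y,b)=(0,0,b_0)$, and consider the states
$$\sigma^t(x)=\big(a(x,t)\,e^{iKg(x)},\ (x,0),\ o\big),\qquad t\in[0,\delta].$$
Put $\eta_j(x)=a_j^2(x,0)-a_j^2(x,\delta)$. The restriction of $\alpha$ to $D\times\{t\}$ is $\sum_j a_j^2(x,t)\,dg_j$, and it does not depend on $t$. This gives the identity
\begin{equation}\label{eq:conormal}
\sum_j\eta_j\,dg_j=0\quad\text{on }D .
\end{equation}

\begin{prop}\label{prop:box}
The states $\sigma^0$ and $\sigma^\delta$ are joined by a short isotopy.
\end{prop}
\begin{proof}
Let $D_0\subset\inte D$ be a compact set outside which $a(x,t)$ does not depend on $t$. Fix a function $\kappa$, compactly supported in $\inte D$ and equal to one near $D_0$.

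\smallskip
\textbf{Step 1: storing the phases.} By Lemma \ref{lem:write}, we can change the position $w$ from $0$ to $w(x)=\kappa(x)e^{iKg(x)}$. For $x\in D_0$ we have $|w_j(x)|=1$, and we write $\vartheta_j=\arg w_j$ near such points.

\smallskip
\textbf{Step 2: moving $z$.} Put $\varrho=a_1\partial_ta_2-a_2\partial_ta_1$, and define
$$G_t(x,z)=\begin{cases}2\varrho\,\im(z_1\bar z_2)-2\sum_{j\geq3}\partial_ta_j\,\im z_j&\text{in case (I)},\\[2pt]
2\varrho\,\im(z_1\bar z_2)+2\varrho\,\im(z_3\bar z_4)&\text{in case (II)}.\end{cases}$$
The function $2\im(z_1\bar z_2)$ generates the rotation $\dot z_1=-z_2$, $\dot z_2=z_1$, and $-2\im z_j$ generates the translation $\dot z_j=1$. By Lemma \ref{lem:phases}(3), the curve $t\mapsto a(x,t)$ is a trajectory of $G_t(x,\cdot)$. Moreover $G_t$ is invariant under the flow of $H_0$, and it vanishes when $z$ is real and when $x\notin D_0$.

Apply the flow of the fixed Hamiltonian $G_t(x,\bar wz)$ for $t\in[0,\delta]$. The positions do not move, and nothing happens for $x\notin D_0$. For $x\in D_0$, multiplication by $w(x)$ is unitary, so $z$ follows the curve $a(x,t)e^{iKg(x)}$.

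Along this curve $\bar wz$ is real. Hence the Hamiltonian vanishes there, and so do its derivatives with respect to $x$ and to the radii $|w_j|$. The only momenta that change are thus $p(\partial_{\vartheta_j})$. The Hamiltonian is invariant under the simultaneous rotation of $z_j$ and $w_j$, so $|z_j|^2+p(\partial_{\vartheta_j})$ is conserved. At the end $z=a(x,\delta)e^{iKg(x)}$, as we want, but the momentum conjugate to $(x,w,y)$ has become
$$\eta=\sum_j\eta_j(x)\,d\vartheta_j .$$

\smallskip
\textbf{Step 3: removing the momentum $\eta$.} Fix a $\Z^d$-periodic partition of unity $\{\chi_\tau\}$ on $\R^d$, indexed by $\tau\in\{0,\frac12\}^d$, such that $\chi_\tau$ is supported within distance $\frac13$ of $\tau+\Z^d$ in the maximum norm. Fix also a $\Z^d$-periodic map $Y\colon\R^d\to\R^d$ that is the identity on $[-\frac25,\frac25]^d$. We remove the $2^d$ covectors $\chi_\tau(Kx)\eta$ one after another.

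Given $\tau$, use Lemma \ref{lem:write} to change the position $y$ from $0$ to
$$y(x)=\kappa(x)\,Y(Kx-\tau).$$
Consider the following functions of the independent variables $(x,w,y)$:
$$F_i=x_i-\frac{y_i}K,\qquad\Delta_j=K\Big(g_j(x)-g_j\Big(x-\frac yK\Big)\Big),\qquad Z_j=w_je^{-i\Delta_j},$$
for $1\le i\le d$ and $1\leq j\leq l$. They are uniformly bounded in $C^r$ on compact sets, because $\Delta_j=\int_0^1(dg_j)_{x-sy/K}(y)\,ds$.

Near $D_0\cap\supp\chi_\tau(K\,\cdot)$, the point $x_0=x-y(x)/K$ belongs to the lattice $(\tau+\Z^d)/K$, so it is locally constant. Along the state we have there
$$(F_1,\dots,F_d)=x_0,\qquad Z_j=e^{iKg_j(x_0)} .$$
Thus $F_i$, $\re Z_j$ and $\im Z_j$ are all locally constant along that part of the state. At the same points, as covectors on the space of positions,
$$d\vartheta_j=\im(\bar Z_j\,dZ_j)+d\Delta_j,\qquad d\Delta_j=K\sum_i\partial_ig_j(x)\,dx_i-K\sum_i\partial_ig_j(x_0)\,dF_i .$$
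Multiply by $\eta_j(x)$, sum over $j$, and use \eqref{eq:conormal}. We obtain
\begin{equation}\label{eq:decomp}
\eta=\sum_j\eta_j\big(\re Z_j\ d\im Z_j-\im Z_j\ d\re Z_j\big)+\sum_i\zeta_i\,dF_i,
\end{equation}
where
$$\zeta_i(x)=K\sum_j\eta_j(x)\Big(\partial_ig_j(x)-\partial_ig_j\Big(x-\frac{y(x)}K\Big)\Big).$$
Since $y(x)$ is bounded, the mean value theorem shows that $\zeta_i$ is bounded independently of $K$.

After multiplication by $\chi_\tau(Kx)$, formula \eqref{eq:decomp} expresses $\chi_\tau(Kx)\eta$ as a sum of $2l+d$ terms of the form $c\,dF$. In each term, $c$ is polynomial and supported in $D_0\cap\supp\chi_\tau(K\,\cdot)$, and \eqref{eq:locconst} holds. We subtract these terms one at a time by Lemma \ref{lem:kick}. Their sum has no $dx$ or $dy$ component. Hence the momentum conjugate to $y$ is again zero, and we can erase $y(x)$ by Lemma \ref{lem:write} before passing to the next $\tau$.

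\smallskip
\textbf{Step 4: erasing the phases.} All momenta are now zero. Lemma \ref{lem:write} erases $w(x)$, and we reach $\sigma^\delta$. The number of short isotopies used does not depend on $K$.
\end{proof}

\section{Embeddings into a model Hamiltonian system}\label{s:model}

We now insert the isotopies of Proposition \ref{prop:box} into an autonomous system. The phase space is
$$M=\C^l\times T^*\R^{2n}\times T^*\C^l\times T^*\R^d\times T^*A,$$
with primitive $\lambda=\lambda_0+p\,dq$. We fix a Whitney embedding $\iota\colon N\to\R^{2n}$.

\begin{prop}\label{prop:model}
In both cases (I) and (II), for every $K\geq2$ there are a function $h$ on $M$ and a map $e\colon N\to M$ such that
\begin{enumerate}
\item $\supp h$ and $e(N)$ lie in a fixed compact set, $h$ is invariant under the flow of $H_0$, and $\|h\|_{C^r}\leq C\log K$,
\item the position of $e$ in $\R^{2n}$ is $\iota$, so that $e$ is an embedding,
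\item $de(X)=X_{KH_0+h}$, $\ h\circ e=0$, and $H_0\circ e$ is the constant $\alpha(X)$,
\item $e^*\lambda-K\alpha$ is exact.
\end{enumerate}
\end{prop}
\begin{proof}
Extend the coordinates $(x,t)$ of each box to coordinates $(x,t,\nu)$ on a neighborhood of its image in $\R^{2n}$, in which $\iota(N)=\{\nu=0\}$. We take these neighborhoods pairwise disjoint. Extend $\iota_*X$ to a vector field $\tilde X$ on $\R^{2n}$ that equals $\partial_t$ near the image of each box. Put
$$h^0=p(\tilde X),\qquad e^0=\big(a\,e^{iK\theta},\ (\iota,0),\ o\big).$$
By Lemma \ref{lem:phases} we have $(e^0)^*\lambda=K\alpha$ and $H_0\circ e^0=\sum\epsilon_ja_j^2=\alpha(X)$. We also have $h^0\circ e^0=0$, and $de^0(X)=X_{KH_0+h^0}$ wherever $Xa=0$. So only the boxes need a correction.

Over the neighborhood of a box, the coordinates identify $M$ with an open subset of $W\times T^*\R_t\times T^*\R^n_\nu$. Near the box $h^0$ is the momentum $p_t$. If $\Psi^s$ denotes the flow of $H_0$, then
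$$e^0(x,t)=\big(\Psi^{Kt}\sigma^t(x),\ (t,0),\ (0,0)\big).$$
Let $k_t$ be the Hamiltonian given by Proposition \ref{prop:box}, reparametrized so that it vanishes for $t$ outside a fixed compact subinterval of $(0,\delta)$. Let $\varphi_t$ be its flow. Take a fixed bump function $\kappa(\nu)$, with small support and equal to one near $\nu=0$. We define
$$h=h^0+\sum_{\text{boxes}}\kappa(\nu)\,k_t,$$
where $t$ is now a coordinate of $M$. Let $e=e^0$ outside the boxes, and on each box set
$$e(x,t)=\Big(\Psi^{Kt}\varphi_t\sigma^0(x),\ \big(t,\,-k_t(\varphi_t\sigma^0(x))\big),\ (0,0)\Big).$$
Since $\varphi_\delta\circ\sigma^0=\sigma^\delta$, this agrees with $e^0$ near the whole boundary of the box.

The function $k_t$ Poisson commutes with $H_0$, and $\frac d{dt}k_t(\varphi_t\sigma^0(x))=(\partial_tk_t)(\varphi_t\sigma^0(x))$. It follows that $t\mapsto e(x,t)$ is a trajectory of $KH_0+p_t+k_t$, along which $H_0$ is constant and $p_t+k_t=0$. This proves (3).

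Item (2) holds because the short isotopy preserves $x$ along the state. The bound on the values of $k_t$ in Definition \ref{def:short} shows that $p_t$ is bounded along $e$, so $e(N)$ lies in a fixed compact set. Multiplying $h$ by a fixed invariant cut-off function, equal to one near that set, gives (1).

Finally, $(KH_0+h)\circ e$ is constant, so $\iota_Xe^*d\lambda=0$. The closed forms $e^*d\lambda$ and $Kd\alpha$ are thus both invariant under $X$. They agree outside the boxes and near their boundaries, and hence everywhere. Therefore $e^*\lambda-K\alpha$ is a closed one-form with compact support in the interiors of the boxes. These are balls of dimension at least two, so the form has a primitive with compact support in them. This proves (4).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:indef}]
We use case (II). An embedding of $A$ in $\R^6$, together with the induced metric, identifies $T^*A$ with a symplectic submanifold of $T^*\R^6$. Thus $M=\C^4\times M'$, where $M'$ is a symplectic submanifold of a symplectic vector space of complex dimension $2n+8+(n-1)+6=3n+13$. This places $M$ in $\C^m$ as a symplectic submanifold that is invariant under the flow of $H_0$. Let $\bar h$ be the normal extension of $h$, and put $f=\bar h/K$. Then $de(X)=KX_{H_0+f}$ and $(H_0+f)\circ e=0$. Moreover $\|f\|_{C^r}\leq C\log K/K$, where $r$ is arbitrary and $K$ can be taken as large as we wish.
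\end{proof}

\section{Perturbations of periodic Reeb flows and of ellipsoids}\label{s:reeb}

\subsection{Periodic Reeb flows}
In case (I) we reduce the model by its circle action, and embed the reduced space in the orbit space of $P$.

\begin{proof}[Proof of Theorem \ref{thm:reeb}]
Rescale $\beta$ so that the period is $2\pi$, and let $\pi\colon P\to(B,\omega_B)$ be the quotient. Then $\dim B\geq30n+8$.

\smallskip
\textbf{Step 1: the reduced model.} Let $P_M=\{H_0=1\}\subset M$. The form $\beta_M=\lambda|_{P_M}$ is a contact form, whose Reeb flow is the Hopf rotation of $(z_1,z_2)\in S^3$. The quotient is the symplectic manifold
$$Q=S^2\times\C^{4n-2}\times T^*\R^{2n}\times T^*\C^{4n}\times T^*\R^{n-1}\times T^*A\ \cong\ S^2\times A\times\R^{30n-3},$$
of dimension $30n+2$, and its form $\omega_Q$ has integral $2\pi$ over $S^2$.

Let $h$ and $e$ be given by Proposition \ref{prop:model}. The function $h$ descends to $Q$. The map $e$ takes values in $P_M$, and it projects to a map $\psi\colon N\to Q$ with
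$$h\circ\psi=0,\qquad d\psi(X)=X_h .$$
By item (2) of that proposition, $\psi$ is an embedding. By item (4), $e^*\lambda=K\alpha+ds$ for a function $s$ on $N$. Rotating $e$ by the angle $-s$ along the fibers gives a lift $\hat\psi\colon N\to P_M$ of $\psi$ with $\hat\psi^*\beta_M=K\alpha$. Let $Q'$ be the product of $S^2\times A$ with a fixed open ball of $\R^{30n-3}$, so large that it contains the supports of $h$ and the images of $\psi$ for all $K$.

\smallskip
\textbf{Step 2: an isosymplectic embedding of $Q'$.} The fiber of $\pi$ has finite order in $\pi_1(P)$, so the boundary map $\pi_2(B)\to\pi_1(S^1)$ is non-zero. Hence there is a map $S^2\to B$ of symplectic area $2\pi\ell$, for some integer $\ell\geq1$.

Compose it with the projection $S^2\times A\to S^2$, and perturb the result to an embedding. The normal bundle has rank at least $(30n-3)+6$ over a five-dimensional base, so it contains a trivial subbundle of rank $30n-3$. We obtain an embedding $j_0\colon Q'\to B$. Since $A$ is a homology sphere, $j_0^*[\omega_B]=\ell[\omega_Q]$.

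The codimension of $j_0$ is at least six. The space of symplectic linear embeddings of a tangent space of $(Q',\ell\omega_Q)$ into one of $B$ is therefore $6$-connected, and the space of all linear injections is $5$-connected. As $Q'$ has the homotopy type of a five-dimensional complex, there is a symplectic bundle monomorphism over $j_0$, and it is homotopic to $dj_0$ through monomorphisms. Theorem \ref{thm:gromov} gives an embedding $j\colon Q'\to B$, independent of $K$, with $j^*\omega_B=\ell\omega_Q$.

\smallskip
\textbf{Step 3: lifting to $P$.} Over $Q'$, the circle bundles with connection $(P_M/\Z_\ell,\ell\beta_M)$ and $j^*(P,\beta)$ have the same curvature. They are isomorphic, because $H_1(Q';\Z)=0$. So $j$ lifts to a map $\hat\jmath\colon P_M|_{Q'}\to P$ with $\hat\jmath^*\beta=\ell\beta_M$.

Put $e'=\hat\jmath\circ\hat\psi$. This is an embedding, since its projection $j\circ\psi$ is one, and $e'^*\beta=\ell K\alpha$. Let $\bar h$ be the normal extension of $h\circ j^{-1}$ to $B$, and let $f=\bar h/K$. Along $j(Q')$ we have $X_{\bar h}=\ell^{-1}j_*X_h$. Hence
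$$f\circ e'=0,\qquad d(\pi\circ e')(X)=\ell K\,X_f,\qquad\|f\|_{C^r}\leq C\,\frac{\log K}K .$$
For large $K$ we have $f>-1$, and Lemma \ref{lem:lift} applies. The theorem follows on renaming $\ell K$ as $K$.
\end{proof}

\begin{corollary}\label{cor:count}
Let $(\bar P,\beta)$ be a closed manifold with a contact form, containing an invariant open set $P$ that satisfies the hypotheses of Theorem \ref{thm:reeb}. Given countably many unit geodesible flows on closed $n$-manifolds, there is an arbitrarily $C^\infty$-small function $f$ on $\bar P$ such that all of them embed in the Reeb field of $\beta/(1+f)$.
\end{corollary}
\begin{proof}
Take an embedded sphere in $B$ over which the circle bundle has non-zero Euler number. Its normal bundle has a nowhere vanishing section. Pushing the sphere along that section, we find pairwise disjoint connected open sets $B_1,B_2,\dots$, each containing a parallel copy of it. Every $P_i=\pi^{-1}(B_i)$ satisfies the hypotheses of Theorem \ref{thm:reeb}.

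Given $r$ and $\varepsilon>0$, realize the $i$-th flow inside $P_i$ by a function $f_i$ with compact support in $P_i$ and $\|f_i\|_{C^{r+i}(\bar P)}\leq2^{-i}\varepsilon$. The sum $f=\sum f_i$ is smooth, has $C^r$-norm at most $\varepsilon$, and equals $f_i$ on $P_i$.
\end{proof}

\begin{Remark}\label{rm:rate}
Suppose that $P$ is closed. The field $R$ preserves a Riemannian metric, and the Reeb field of $\beta/(1+f)$ differs from $R$ by $O(\|f\|_{C^2})$ in the $C^1$-norm. Its Lyapunov exponents are therefore $O(\|f\|_{C^2})$. If $X$ has a non-zero Lyapunov exponent, then any $f_K$ as in Theorem \ref{thm:reeb} must satisfy $\|f_K\|_{C^2}\geq c/K$ for some $c>0$.
\end{Remark}

\begin{Remark}\label{rm:hyp}
Suppose that $P$ is closed and that the lift of $\omega_B$ to the universal cover of $B$ has a bounded primitive $\gamma$. This happens for products of hyperbolic surfaces, in every dimension. On the universal cover of $P$ we have $\beta-\gamma=dF$ for some function $F$. It increases strictly along the lift of every vector field that is $C^0$-close to $R$. Such a field has no contractible closed orbit, so the Hopf flow of $S^3$ does not embed in it.
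\end{Remark}

\subsection{Ellipsoids}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $E$ is centered at the origin. Hypersurfaces that are $C^1$-close to $E$ are star-shaped, so (b) implies (c). In the situation of (c), let $\beta$ be the contact form of the hypersurface. Then $e^*\beta$ does not vanish on $X$, and $\iota_Xd(e^*\beta)=0$. Changing its sign on some components of $N$, we obtain (a).

Assume (a), for one field or for countably many. After a linear symplectic change of coordinates, $E=\{\sum c_j|z_j|^2=1\}$ with $c_j>0$. The Reeb flow of $\beta=\lambda_0|_E$ is $z_j\mapsto e^{ic_jt}z_j$. By the prime number theorem, an arbitrarily small change of $E$ makes $(c_1,\dots,c_m)$ proportional to a vector of distinct primes. The Reeb flow is then a circle action, which is free on the complement $P$ of the $m$ coordinate circles. This complement is simply connected and has dimension $2m-1\geq30n+9$.

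Apply Corollary \ref{cor:count} to the unit geodesible fields $X/\alpha(X)$. With the resulting function $f$, set
$$\Sigma=\big\{z/\sqrt{1+f(z)}\ :\ z\in E\big\}.$$
This hypersurface is as $C^\infty$-close to $E$ as we wish. The radial map $E\to\Sigma$ pulls $\lambda_0|_\Sigma$ back to $\beta/(1+f)$. For each field $X$ we thus have an embedding $e\colon N\to\Sigma$ with $e_*X=K\alpha(X)R_\Sigma$, where $R_\Sigma$ is the Reeb field of $\Sigma$.

Let $H_1$ be a function with regular level set $\Sigma=\{H_1=0\}$ and $X_{H_1}=R_\Sigma$ on $\Sigma$. Multiplying $H_1$ by a positive function that extends $K\alpha(X)$ from $e(N)$ gives the required $H$, as in \cite[Lemma 6.2]{CP}.
\end{proof}

\section{Nearly round metrics and potential wells}\label{s:app}

The passage from Reeb fields to geodesic and steady Euler fields by an adapted metric is classical, see \cite{Gl,CMPP}. The use of isometric embeddings to construct potential wells is due to Tao \cite{Tao}. We only have to check that both constructions preserve smallness.

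\begin{proof}[Proof of Corollary \ref{cor:app}]
Let $g_0$, $\beta_0$ and $R_0$ be the round metric, the standard contact form and the Hopf field on the unit sphere $S^{2m-1}$, so that $\beta_0=g_0(R_0,\cdot)$. Let $f$ be given by Corollary \ref{cor:count}, and let $R$ be the Reeb field of $\beta=\beta_0/(1+f)$.

\smallskip
(1) Define $g$ by requiring that $R$ is a unit vector orthogonal to $\ker\beta$, and that $g=g_0/(1+f)$ on $\ker\beta$. Then $(g,R)$ tends to $(g_0,R_0)$ in $C^\infty$ as $f$ tends to zero. The one-form dual to $R$ is $\beta$, so
$$g(\nabla_RR,\cdot)=\iota_Rd\beta+\tfrac12\,d|R|^2=0 .$$
The volume form of $g$ is a constant multiple of $\beta\wedge(d\beta)^{m-1}$, so $\operatorname{div}R=0$. Thus $R$ is a steady Euler flow with constant pressure. Its graph in the unit tangent bundle is invariant under the geodesic flow, which restricts there to the flow of $R$.

\smallskip
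(2) For $s\geq0$, consider the embedding
$$\Phi_s\colon S^{2m-1}\to\R^{2m}\oplus\operatorname{Sym}^2\R^{2m}=\R^{2m^2+3m},\qquad\Phi_s(z)=\frac{(z,\ s\,z\otimes z)}{\sqrt{1+2s^2}} .$$
It is isometric for $g_0$. For $s>0$ it is also free, meaning that its first and second partial derivatives are linearly independent at every point. Indeed, every $2$-jet of a function on the sphere is the jet of a polynomial of degree at most two.

We use Nash's perturbation theorem \cite{N2}, \cite[Section 2.3]{G}: if a map of a closed manifold is free, then every $C^\infty$-neighborhood of it contains an isometric map for each metric sufficiently $C^\infty$-close to the induced one. Choosing first $s$ and then $f$ small, we get an isometric embedding $\Phi$ of $(S^{2m-1},g)$ that is as $C^\infty$-close to $\Phi_0$ as we wish.

The orbits of $R$ are geodesics, so the acceleration $R(R\Phi)$ is normal to the image of $\Phi$. The conditions
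$$\mathcal W\circ\Phi=\tfrac12\big(1-|\Phi|^2\big),\qquad(\nabla\mathcal W)\circ\Phi=-\Phi-R(R\Phi)$$
are therefore compatible, and they prescribe a $1$-jet along the image. Both right-hand sides vanish for $(\Phi_0,R_0)$, so this jet is $C^\infty$-small. Since $\Phi$ is close to $\Phi_0$, its image has a normal tubular neighborhood of uniform size. Extend the jet affinely along the normal fibers and cut it off. This gives a $C^\infty$-small, compactly supported function $\mathcal W$. By construction, $(\Phi,R\Phi)$ sends the orbits of $R$ to solutions of $\ddot q=-q-\nabla\mathcal W(q)$ in phase space.
\end{proof}

\appendix

\section{Flow boxes, amplitudes and phases}

We call $D\times\{t_0\}$ and $D\times\{t_1\}$ the \emph{lids} of a flow box $D\times[t_0,t_1]$. The following is a variant of the standard construction of disjoint local sections \cite{BW}.

\begin{lemma}\label{lem:lids}
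Let $\mathcal S\subset N$ be a finite union of compact disks transverse to $X$, and fix an open cover of $N$. There are finitely many flow boxes, each contained in a member of the cover, whose interiors cover $N$ and whose lids are pairwise disjoint and disjoint from $\mathcal S$.
\end{lemma}
\begin{proof}
Choose finitely many flow boxes $D'\times[-2\tau,2\tau]$ subordinate to the cover, and closed disks $D''\subset\inte D'$, such that the sets $D''\times[-\tau,\tau]$ cover $N$. We treat them in turn. Let $\mathcal S'$ be the union of $\mathcal S$ with the lids already chosen.

For $x\in D''$, the segment $\{x\}\times[-2\tau,2\tau]$ meets $\mathcal S'$ in a finite set. So there are a disk $D_x\subset D'$ centered at $x$ and open intervals $I_x^-\subset(-2\tau,-\tau)$, $I_x^+\subset(\tau,2\tau)$ such that $D_x\times I_x^\pm$ misses $\mathcal S'$. The interiors of finitely many $D_x$ cover $D''$. For these, choose pairwise distinct times $t_x^\pm\in I_x^\pm$, and add the boxes $D_x\times[t_x^-,t_x^+]$ to the family.
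\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:phases}]
\textbf{Step 1: three families of bump functions.} Apply Lemma \ref{lem:lids} three times, to get families $\mathcal F_1,\mathcal F_2,\mathcal F_3$ of flow boxes, each covering $N$, all of whose lids are pairwise disjoint. Let $\mathcal S_i$ be the union of the lids of $\mathcal F_i$. We choose $\mathcal F_3$ so that none of its members meets both $\mathcal S_1$ and $\mathcal S_2$.

Given $\delta>0$, the \emph{ends} of $D\times[t_0,t_1]$ are the boxes $D\times[t_0,t_0+\delta]$ and $D\times[t_1-\delta,t_1]$. Let $\mathcal E_i$ be the union of the ends of the members of $\mathcal F_i$. Take $\delta$ so small that all ends are pairwise disjoint, and that for $i=1,2$ a member of $\mathcal F_3$ disjoint from $\mathcal S_i$ is also disjoint from $\mathcal E_i$.

For each member of the three families, choose a function $\rho=\rho'(x)\rho''(t)\geq0$ supported in its interior, where the derivative of $\rho''$ is supported in $(t_0,t_0+\delta)\cup(t_1-\delta,t_1)$. Then $X\rho$ has compact support in the interiors of the two ends. For small $\delta$ we can arrange that the functions of each family have a positive sum everywhere. The boxes in the statement will be the ends of the members of $\mathcal F_3$. They lie in $N_1\cap N_2$, where $N_i=N\setminus\mathcal E_i$.

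\smallskip
\textbf{Step 2: the first two amplitudes and phases.} For $i=1,2$, the functions $\rho$ of $\mathcal F_i$ are first integrals of $X$ on $N_i$. Writing $t$ for the time coordinate of each box, the function
$$\theta_i=\Big(\sum_{\mathcal F_i}\rho\,t\Big)\Big/\Big(\sum_{\mathcal F_i}\rho\Big)$$
thus satisfies $X\theta_i=1$ on $N_i$.

Let $\rho_1$ be the sum of the functions $\rho$ over the members of $\mathcal F_3$ that miss $\mathcal S_1$, and let $\rho_2$ be the sum over the remaining members. Put $a_i=\rho_i/\sqrt{\rho_1^2+\rho_2^2}$. Then $a_1^2+a_2^2=1$, the support of $a_i$ is a compact subset of $N_i$, and $Xa_i$ is supported in the interior of $\mathcal E_3$. In case (II) we conclude by taking
$$(a_3,a_4)=(a_1,a_2),\qquad(\theta_3,\theta_4)=(-\theta_1,-\theta_2).$$

\smallskip
\textbf{Step 3: the remaining terms in case (I).} The functions $\rho$ and $\rho x_1,\dots,\rho x_d$, for all members of $\mathcal F_i$, are first integrals on $N_i$. Their differentials span the annihilator of $X$ at every point. Together they define a map to a Euclidean space, which locally factors through an immersion of a $d$-dimensional transversal.

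The unit tangent vectors of these immersions form a countable union of images of manifolds of dimension $2d-1$. By Sard's theorem, as in the proof of Whitney's immersion theorem, there is a linear map to $\R^{2d}$ that kills none of them. We obtain first integrals $u_{i1},\dots,u_{i,2d}$ on $N_i$ whose differentials still span the annihilator of $X$.

The form $\alpha-d\theta_i$ vanishes on $X$. Let $(p_{i1},\dots,p_{i,2d})$ be the pointwise solution of least Euclidean norm of
$$\alpha-d\theta_i=\sum_{j=1}^{2d}p_{ij}\,du_{ij}.$$
It is smooth, because the system has constant rank. It is invariant under the local flow of $X$ in $N_i$, because all the forms in the equation are.

Set $u_{i0}=-\sum_{j\geq1}u_{ij}$ and $p_{i0}=0$, and choose a constant $C$ with $C+p_{ij}>0$ on $\supp a_i$ for all $i,j$. The functions $a_{ij}=a_i\sqrt{C+p_{ij}}$, extended by zero, are smooth, and $Xa_{ij}$ is supported in the interior of $\mathcal E_3$. Since $\sum_{j\geq 0}du_{ij}=0$, we have
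$$\alpha=a_1^2\,d\theta_1+a_2^2\,d\theta_2+\sum_{i=1}^2\sum_{j=0}^{2d}a_{ij}^2\,du_{ij}.$$
This sum has $2+2(2d+1)=4n$ terms. Relabeling the $a_{ij}$ and $u_{ij}$ as $a_3,\dots,a_{4n}$ and $\theta_3,\dots,\theta_{4n}$ finishes the proof.
\end{proof}

\end{document}
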